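\documentclass{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cI}{\mathcal{I}}

\begin{document}

\title[A short proof of an identity on the degree map]{A short proof of an identity on the degree map of a simplicial pseudomanifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the identity of Karu, Larson, and Stapledon for the degree map of a connected oriented simplicial pseudomanifold in positive characteristic. The two sides of the identity are proportional, and their ratio is a constant because no vertex lies in every facet. The proof uses no invariant theory, no homological algebra, and no determinant identity.
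\end{abstract}

\maketitle

\section{Introduction}

In \cite{KLS}, Karu, Larson, and Stapledon proved a formula which, in characteristic $p$, expresses the degree map of a simplicial sphere in terms of its own $p$th power. Differentiating it when $p=2$ gives the identities of Papadakis--Petrotou \cite{PP} and Karu--Xiao \cite{KX} that lie behind the characteristic $2$ proof of the $g$-conjecture. Formulas of this kind go back to \cite{APPS} and are now called Parseval--Rayleigh identities. This one also appears as \cite[Theorem~A.1]{APPlattice}, and \cite{Katz} is an exposition aimed at the $g$-theorem. Following work on complete intersections \cite{AOPP}, Pochekai \cite{Pochekai} and Adiprasito, Katz, Oba, Papadakis, and Petrotou \cite{AKOPP} derived such identities from the action of Frobenius on free resolutions.

We prove the formula, in the full generality of \cite{KLS}, in about a page. A short calculation, known from \cite{AOPP,Pochekai}, shows that its two sides agree up to a factor $c$, which is a rational function of the coefficients of the linear system of parameters. The remaining problem is to show that $c=1$, and our contribution is to do this without computation. Any facet can be used to evaluate $c$, and the result involves only the coefficients attached to the vertices of that facet. No vertex lies in every facet, so $c$ is a constant, which can be read off at the identity matrix. Remark~\ref{rem:compare} compares this with earlier proofs.

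We use the notation of \cite{KLS}. Fix a field $k$ and a connected simplicial pseudomanifold $\Delta$ of dimension $d-1 \ge 0$ on the vertices $1,\dotsc,n$. Thus all facets have $d$ vertices, each face with $d-1$ vertices is contained in exactly two facets, and the complement of the $(d-3)$-skeleton in the geometric realization is connected. We assume that $\Delta$ is oriented over $k$: we are given signs $\epsilon_F = \pm 1$ such that $\sum_F \epsilon_F F$ is a cycle over $k$, where the vertices of each facet $F$ are listed in increasing order.

Let $K$ be the field of rational functions over $k$ in variables $a_{i,j}$, for $1 \le i \le d$ and $1 \le j \le n$, and let $S = K[x_1,\dotsc,x_n]$, with graded pieces $S_m$. The \emph{support} of a monomial is the set of $j$ such that $x_j$ divides it. The generic artinian reduction $H(\Delta)$ is the quotient of $S$ by the monomials whose support is not a face of $\Delta$ and by the linear forms $\mu_i = \sum_j a_{i,j}x_j$ for $1 \le i \le d$. For a facet $F$, put $x^F = \prod_{j \in F} x_j$ and $[F] = \det (a_{i,j})_{1 \le i \le d,\, j \in F}$. The space $H^d(\Delta)$ has dimension $1$, and the \emph{degree map} is the $K$-linear isomorphism $\deg \colon H^d(\Delta) \to K$ with
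\begin{equation}\label{eq:degree}
\deg(x^F) = \frac{\epsilon_F}{[F]} \quad \text{for every facet } F.
\end{equation}
This standard definition is valid in every characteristic, see \cite[Section~2]{KX}, and it is all that we will use about $\deg$. We also regard $\deg$ as a function on $S_d$.

Suppose that $k$ has characteristic $p>0$. Let $\cI$ be the set of $d \times n$ matrices $I = (I_{i,j})$ of nonnegative integers in which each row adds up to $p-1$. For $I \in \cI$, write
\[
x^I = \prod_{i,j} x_j^{I_{i,j}}, \qquad a^I = \prod_{i,j} a_{i,j}^{I_{i,j}}, \qquad I! = \prod_{i,j} I_{i,j}!, \qquad \partial^I = \prod_{i,j} \Big(\frac{\partial}{\partial a_{i,j}}\Big)^{I_{i,j}}.
\]
For a monomial $u$ in the $x_j$, we set $u^{1/p} = v$ if $u = v^p$ for a monomial $v$, and $u^{1/p} = 0$ if there is no such $v$.

\begin{theorem}[{\cite[Theorem~1.1]{KLS}}]\label{thm:main}
Suppose that $k$ has characteristic $p$ and that the connected $(d-1)$-dimensional simplicial pseudomanifold $\Delta$ is oriented over $k$. Then every monomial $x^J \in S_d$ satisfies
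\[
\deg(x^J) = (-1)^d \sum_{I \in \cI} \deg\big((x^I x^J)^{1/p}\big)^p \, \frac{a^I}{I!}.
\]
\end{theorem}

The differential identities follow at once. In \cite{KLS} they are proved first, and Theorem~\ref{thm:main} is derived from them.

\begin{theorem}[{\cite[Theorem~1.2]{KLS}}]\label{thm:diff}
Under the hypotheses of Theorem~\ref{thm:main}, every $I \in \cI$ and every monomial $x^J \in S_d$ satisfy
\[
\partial^I \deg(x^J) = (-1)^d \deg\big((x^I x^J)^{1/p}\big)^p.
\]
\end{theorem}

\begin{example}
Take $d=2$, $p=3$, and $x^J = x^F$ for a facet $F = \{1,2\}$. Three matrices $I$ contribute to the sum in Theorem~\ref{thm:main}, which after clearing denominators reads
\[
(a_{1,1}a_{2,2} - a_{1,2}a_{2,1})^2 = a_{1,1}^2a_{2,2}^2 + a_{1,1}a_{1,2}a_{2,1}a_{2,2} + a_{1,2}^2a_{2,1}^2.
\]
For general $d$ and $p$, the case $x^J = x^F$ is equivalent to Glynn's formula for the $(p-1)$st power of a determinant. We obtain that formula as a consequence, see Corollary~\ref{cor:glynn}.
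\end{example}

The principal application of these identities concerns the Gorenstein quotient $\overline{H}(\Delta)$. Its $m$th graded piece is $H^m(\Delta)$ modulo those $g$ with $\deg(gh) = 0$ for all $h \in H^{d-m}(\Delta)$. Write $\ell$ for the sum of the variables $x_j$.

\begin{theorem}[{\cite[Theorem~1.4]{KLS}}]\label{thm:anisotropy}
Under the hypotheses of Theorem~\ref{thm:main}, if $pm \le d$ and $0 \neq g \in \overline{H}^m(\Delta)$, then $\ell^{d-pm} g^p \neq 0$.
\end{theorem}

Section~\ref{sec:proof} contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:diff}. Section~\ref{sec:applications}, which is not needed for those proofs, records Glynn's formula and recalls how Theorem~\ref{thm:anisotropy} follows.

\section{Proof of the identities}\label{sec:proof}

\subsection{Reduction to a scalar}
By the multinomial theorem and the congruence $(p-1)! \equiv -1 \pmod p$,
\[
\theta \coloneqq (\mu_1 \dotsm \mu_d)^{p-1} = (-1)^d \sum_{I \in \cI} \frac{a^I}{I!}\, x^I.
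\]
Let $D \colon S_{pd} \to K$ be the $K$-linear map which takes each monomial $u$ to $\deg(u^{1/p})^p$, and define a $K$-linear map $\psi \colon S_d \to K$ by $\psi(f) = D(\theta f)$. The right hand side in Theorem~\ref{thm:main} is $\psi(x^J)$, so we have to show that $\psi = \deg$.

\begin{lemma}\label{lem:scalar}
There is some $c \in K$ with $\psi = c \cdot \deg$.
\end{lemma}

\begin{proof}
Since $\deg \colon H^d(\Delta) \to K$ is an isomorphism, it is enough to check that $\psi$ kills the relations defining $H^d(\Delta)$.

Suppose that the support of $x^J$ is not a face. Each $(x^Ix^J)^{1/p}$ is either zero or has support containing that of $x^J$, so it is killed by $\deg$. Hence $\psi(x^J) = 0$.

Suppose that $f \in S_d$ is divisible by $\mu_i$. Then $\theta f$ is divisible by $\mu_i^p = \sum_j a_{i,j}^p x_j^p$. For each monomial $u \in S_{p(d-1)}$ we have $(x_j^p u)^{1/p} = x_j u^{1/p}$, and so
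\[
D(\mu_i^p u) = \sum_j a_{i,j}^p \deg(x_j u^{1/p})^p = \deg(\mu_i u^{1/p})^p = 0.
\]
Hence $\psi(f) = 0$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:diff}}
We find $c$ by comparing different facets.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a facet $F$, let $\theta_F$ be the coefficient of $(x^F)^{p-1}$ in $\theta$, or equivalently in
\begin{equation}\label{eq:restricted}
\prod_{i=1}^d \Big(\sum_{j \in F} a_{i,j}x_j\Big)^{p-1}.
\end{equation}
If $(x^Ix^F)^{1/p}$ is nonzero, then it is a monomial in $S_d$ whose support contains $F$, so it equals $x^F$. This happens exactly when $x^I = (x^F)^{p-1}$. Therefore $\psi(x^F) = \theta_F \deg(x^F)^p$. As $\epsilon_F^{p-1} = 1$ in $k$, Lemma~\ref{lem:scalar} and \eqref{eq:degree} give
\begin{equation}\label{eq:c}
c = \frac{\theta_F}{[F]^{p-1}} \quad \text{for every facet } F.
\end{equation}

The right hand side involves only the variables $a_{i,j}$ with $j \in F$. So, when $c$ is written in lowest terms, $a_{i,j}$ can occur only if $j$ lies in every facet. There is no such vertex: if $j \in F$, then the other facet containing $F \setminus \{j\}$ omits $j$. Hence $c \in k$.

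Now fix $F$, and evaluate the polynomial identity $\theta_F = c\,[F]^{p-1}$ with $(a_{i,j})_{1 \le i \le d,\, j \in F}$ equal to the identity matrix. Then $[F]$ becomes $1$. The product \eqref{eq:restricted} becomes $(x^F)^{p-1}$, so $\theta_F$ also becomes $1$. Thus $c = 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diff}]
We have $\partial^I a^I = I!$. If $I' \in \cI$ is different from $I$, then some entry of $I$ exceeds the corresponding entry of $I'$, so $\partial^I a^{I'} = 0$. Since $\partial^I$ is linear over the $p$th powers in $K$, applying it to Theorem~\ref{thm:main} gives the result.
\end{proof}

\begin{remark}\label{rem:compare}
The ideas in Lemma~\ref{lem:scalar} are not new. The plan of testing the identity on the relations and on a generator of the top graded piece, and the vanishing of $D$ on multiples of $\mu_i^p$, come from \cite[Theorem~1.1 and Lemma~3.2]{AOPP} and \cite[Theorem~2.5]{Pochekai}. The polynomial $\theta$ and its expansion are used in \cite[Section~3.2]{Pochekai}, which also evaluates on a facet, and in \cite[Section~3.2]{AKOPP}. The step that we have not seen elsewhere is the passage from \eqref{eq:c} to $c=1$.

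The proof in \cite{KLS} decomposes $\Delta$ into boundaries of simplices. It then uses the invariant theory of $\mathrm{SL}(d,k)$, Pl\"ucker relations, a comparison of constants in consecutive dimensions, and a calculation with Euler operators. The proofs in \cite{Pochekai,AKOPP} use local duality and a chain homotopy between maps of free resolutions, and in return they apply to many other rings. Of these, the closest to ours is Pochekai's treatment of spheres. Even if its homological part is removed, there remains \cite[Lemma~3.1]{Pochekai}, which quotes the fact that \eqref{eq:restricted} is congruent to $[F]^{p-1}(x^F)^{p-1}$ modulo the $p$th powers of its linear factors. Those powers generate the ideal $(x_j^p : j \in F)$, so the quoted fact says that $\theta_F = [F]^{p-1}$. This is precisely the case $x^J = x^F$ of Theorem~\ref{thm:main}. By using all facets instead of one, we avoid having to quote this case or prove it separately. We have not been able to consult the proofs in \cite[Appendix~A]{APPlattice} or in the latest version of \cite{Katz}, so this comparison does not cover them.
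\end{remark}

\section{Applications}\label{sec:applications}

\subsection{Powers of the determinant}
The following result is due to Glynn \cite{Glynn}; see also \cite[Section~6]{Lenstra}.

\begin{corollary}\label{cor:glynn}
For a $d \times d$ matrix $B = (b_{i,j})$ over a commutative ring of prime characteristic $p$, the coefficient of $(x_1 \dotsm x_d)^{p-1}$ in $\prod_i (\sum_j b_{i,j}x_j)^{p-1}$ is $(\det B)^{p-1}$.
\end{corollary}

\begin{proof}
This is clear for $d=1$. For $d \ge 2$, take $k = \mathbb{F}_p$, let $\Delta$ be the boundary of the simplex on $\{1,\dotsc,d+1\}$, and let $F = \{1,\dotsc,d\}$. Since $c=1$, \eqref{eq:c} gives $\theta_F = [F]^{p-1}$ in $\mathbb{F}_p[a_{i,j}]$. Substitute $b_{i,j}$ for $a_{i,j}$.
\end{proof}

\subsection{Anisotropy}
For completeness, we give a condensed form of the argument of \cite[Section~3.1]{KLS}. If $I \in \cI$, $h \in S_e$, and $w \in S_{d-pe}$ is a monomial, then
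\begin{equation}\label{eq:semilinear}
\partial^I \deg(h^p w) = (-1)^d \deg\big(h \cdot (x^I w)^{1/p}\big)^p.
\end{equation}
Indeed, both sides are additive in $h$. When $h = \lambda v$ for some $\lambda \in K$ and a monomial $v$, this is Theorem~\ref{thm:diff} for the monomial $v^pw$, multiplied by $\lambda^p$.

\begin{proof}[Proof of Theorem~\ref{thm:anisotropy}]
Suppose that the theorem fails for $g$, and let $r \le d-pm$ be the least nonnegative integer with $\ell^r g^p = 0$ in $\overline{H}(\Delta)$. Write $r = pt+s$ with $0 \le s < p$, and put $h = \ell^t g$. Then $h \neq 0$: either $r=0$ and $h=g$, or $t<r$ and $hg^{p-1} = \ell^t g^p \neq 0$. So there is a monomial $v \in S_{d-m-t}$ with $\deg(hv) \neq 0$. As $m+t \le d/p < d$, some variable $x_j$ divides $v$. The monomial $v^p/x_j^s$ is a product of $(p-1)d + (d-pm-r)$ variables, so it can be written as $x^Iw$ for some $I \in \cI$ and some monomial $w \in S_{d-pm-r}$.

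Let $u \in S_s$ be a monomial. Because $s<p$, the exponent of $x_j$ in $x^Iwu = v^pu/x_j^s$ is divisible by $p$ only when $u = x_j^s$, and in that case $(x^Iwu)^{1/p} = v$. The coefficients of $\ell^s$ lie in $\mathbb{F}_p$, and the coefficient of $x_j^s$ is $1$. Expanding $\ell^s$ and applying \eqref{eq:semilinear} to each term, we get
\[
\partial^I \deg(\ell^r g^p w) = \partial^I \deg(h^p w\, \ell^s) = (-1)^d \deg(hv)^p \neq 0.
\]
This is impossible, since $\ell^r g^p = 0$.
\end{proof}

The characteristic $0$ statement \cite[Theorem~1.5]{KLS} is obtained from Theorem~\ref{thm:anisotropy} by the specialization argument of \cite[Section~3.2]{KLS}, to which we have nothing to add.

\end{document}
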